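# Conformally flat contact metric manifolds of dimension at least five have constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every conformally flat contact metric manifold of dimension at least five is Sasakian of constant curvature 1. This answers a question of Blair. The same proof shows that conformally flat almost cosymplectic manifolds of dimension at least five are flat and cosymplectic. Both results are local.

## 1. Introduction

Blair asked whether a conformally flat contact metric manifold of dimension at least five must have constant curvature [2, 3]. In dimension three he found counterexamples.

In higher dimensions, Olszak [12], extending [1], showed that constant curvature forces the structure to be Sasakian of curvature 1. Conformal flatness was known to imply constant curvature under each of the following extra hypotheses:

- the structure is Sasakian (Okumura [11]) or K-contact (Tanno [16]);
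- the Ricci operator commutes with φ (Blair–Koufogiorgos [4]);
- the Reeb field is an eigenvector of the Ricci operator (Gouli-Andreou–Tsolakidou [9], following [8]).

The last is the strongest result I know. In the parallel almost cosymplectic problem, rigidity was known when the leaves are Kähler (Dacko–Olszak [7]; see also [6, 13]). We remove all these hypotheses. Write Φ(X,Y)=g(X,φY).

**Theorem.** *Let $(M^{2n+1},g,ξ,η,φ)$, $n\ge2$, be a smooth almost contact metric manifold with $dΦ=0$ and $dη=2cΦ$ for a constant $c$. If the Weyl tensor vanishes, then $g$ has constant curvature $c^2$ and the structure is normal.*

Contact metric manifolds are the case $c=1$, and almost cosymplectic manifolds are the case $c=0$. Neither compactness nor completeness is assumed.

Following Puhle [14], we split the intrinsic torsion into irreducible U(n)-components and work with a compatible connection with torsion. Three components $c,N,h$ occur. For $n=2$ they lie in Puhle's modules $\mathcal W_3,\mathcal W_9,\mathcal W_{10}$.

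For $n\ge3$, conformal flatness forces a normal form for $(h,N)$. For $n=2$ it does not. There we consider the jets of the torsion of *all* local solutions at once, prove a compactness property of this set, and apply the maximum principle on it.

## 2. Structure equations

Put $κ=ic$. Choose a local frame with $φe_k=-ie_k$ and $g(e_k,\bar e_l)=δ_{kl}$. Let $θ^k,\barθ^k,η$ be dual to $e_k,\bar e_k,e_0=ξ$. Define a compatible connection by
$$Dξ=0,\qquad De_i=ω_i^je_j,\qquad ω_i^j=g(∇e_i,\bar e_j).$$
We write its derivatives as $f_{;k},f_{;\bar k},f_{;0}$. The squared norm of a tensor is the sum of the squared moduli of its components.

The intrinsic torsion consists of $ν_{ij}=g(∇e_i,e_j)$ and $γ_i=g(∇e_i,ξ)$. Comparing types in $dΦ=0$ and $dη=2cΦ$ gives
$$γ_i=h_{ik}θ^k+κ\barθ^i,\qquad ν_{ij}=N_{ijk}θ^k.$$
Here $h$ is symmetric, $N_{ijk}=-N_{jik}$, and the cyclic sum of $N$ vanishes. Thus
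$$D\barθ^i=\tfrac12N_{jki}θ^j∧θ^k+γ_i∧η,\qquad dη=2κ\,θ^k∧\barθ^k.\tag1$$
If $F$ is the curvature of $D$, the Riemannian curvature forms $Ω_{ab}=g(R(\cdot,\cdot)e_a,e_b)$ are
$$Ω_{ij}=Dν_{ij}+γ_i∧γ_j,\qquad Ω_{i0}=Dγ_i-ν_{ij}∧\barγ_j,\qquad Ω_{i\bar j}=F_{i\bar j}-ν_{ik}∧\barν_{kj}+γ_i∧\barγ_j.$$

Put $θ_a=g(e_a,\cdot)$. Conformal flatness means
$$Ω_{ab}=λ_a∧θ_b+θ_a∧λ_b-c^2θ_a∧θ_b,\qquad λ_a=L(e_a,\cdot),\tag2$$
for a symmetric tensor $L$. It is a Codazzi tensor by the second Bianchi identity. Write
$$λ_i=(T_{ik}+κh_{ik})θ^k+Q_{i\bar k}\barθ^k+v_iη,\qquad λ_0=v_kθ^k+\bar v_k\barθ^k+wη.$$
Comparing coefficients in $Ω_{i0}$ and $Ω_{ij}$ gives
$$\begin{aligned}
&h_{;0}=-T-κh,\qquad N_{;0}=-κN,&&\text{(3a)}\\
&h\bar h=Q+wI,&&\text{(3b)}\\
&h_{ij;k}-h_{ik;j}=2κN_{jki},&&\text{(3c)}\\
&h_{ik;\bar l}=δ_{il}v_k-N_{ijk}\bar h_{jl},&&\text{(3d)}\\
&\bar h_{ik}N_{jlk}=δ_{ij}v_l-δ_{il}v_j,&&\text{(3e)}\\
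&N_{ijk;l}-N_{ijl;k}=h_{ik}h_{jl}-h_{il}h_{jk},&&\text{(3f)}\\
&N_{ijk;\bar l}=T_{jk}δ_{il}-T_{ik}δ_{jl},&&\text{(3g)}\\
&N_{ijm}\bar N_{klm}=Q_{i\bar k}δ_{jl}-Q_{i\bar l}δ_{jk}+δ_{ik}Q_{j\bar l}-δ_{il}Q_{j\bar k}.&&\text{(3h)}
\end{aligned}$$
The last is an analogue of Gray's almost Kähler identity [10].

The Codazzi equations are $Dλ_i=ν_{ij}∧\barλ_j+γ_i∧λ_0$ and $dλ_0=-γ_i∧\barλ_i-\barγ_i∧λ_i$. Their terms containing $η$ give
$$\begin{aligned}
&T_{ik;0}=v_{i;k}+((Q-w)h)_{ik}-N_{ijk}\bar v_j,&&\text{(4a)}\\
&w_{;k}=v_{k;0}+2κv_k-2h_{kj}\bar v_j,&&\text{(4b)}\\
&v_{i;\bar k}=Q_{i\bar k;0}-T_{ij}\bar h_{jk}-2κQ_{i\bar k}.&&\text{(4c)}
\end{aligned}$$

Let $f$ be a tensor with lower unbarred indices, on which matrices act as derivations. From $D^2f=-F\cdot f$ we get
$$\begin{aligned}
&f_{;k0}=f_{;0k}-κf_{;k}+h_{kl}f_{;\bar l}-V_k\cdot f,&&\text{(5a)}\\
&f_{;\bar k0}=f_{;0\bar k}+κf_{;\bar k}+\bar h_{kl}f_{;l}+V_k^*\cdot f,&&\text{(5b)}\\
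&f_{;k\bar l}=f_{;\bar lk}+2κδ_{kl}f_{;0}-R_{k\bar l}\cdot f,&&\text{(5c)}
\end{aligned}$$
where $(V_k)_{ij}=v_iδ_{jk}$ and
$$(R_{k\bar l})_{ij}=Q_{i\bar l}δ_{jk}+δ_{il}Q_{k\bar j}-2c^2δ_{il}δ_{jk}+N_{imk}\bar N_{jml}+h_{ik}\bar h_{jl}.$$

**It suffices to prove $h=N=0$.** The structure is then normal, and (3) gives $L=0$.

## 3. Dimension at least seven

Let $n\ge3$, and suppose $(h,N)\ne0$ somewhere. On some open set one of the following three cases holds. Write $N_{ij}=(N_{ijk})_k\in\mathbb C^n$.

**Case 1: $N\equiv0$, $h\neq0$.** By (3h), $Q=0$, so $h\bar h=wI$. By (3f), $h$ has rank at most one. Hence $h=0$, a contradiction.

**Case 2: $h\equiv0$, $N\ne0$.** By (3), $c=0$, $T=v=0$, $N_{;\bar l}=0$ and $Q=-wI>0$. By (4b), $w_{;k}=0$. The vectors $N_{ij}$, $i<j$, are orthogonal and nonzero, so they span $\mathbb C^n$. Differentiating (3h) therefore gives $N_{;l}=0$. Now (5c) gives $(\sum_kR_{k\bar k})\cdot N=0$. This is impossible, because that matrix is positive definite.

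**Case 3: $h\ne0$, $N\ne0$.** At a point, use Takagi's factorization to write $h=\operatorname{diag}(h_i)$ with $h_i\ge0$. The $N_{ij}$, $i<j$, are orthogonal. Without summation,
$$|N_{ij}|^2=h_i^2+h_j^2-2w,\qquad h_iN_{jli}=δ_{ij}v_l-δ_{il}v_j.$$

Suppose $h$ is invertible. For distinct $i,j,l$, orthogonality of $N_{ij}$ and $N_{il}$ gives $v_j\bar v_l=0$. So exactly one component of $v$ is nonzero, say $v_1$. For distinct $a,b\ge2$ we get $N_{ab}=0$, hence $h_a^2+h_b^2=2w$ and $|v_1|^2=h_a^2(h_1^2-h_b^2)$. Interchanging $a,b$ shows $h_a^2=h_b^2=w$.

Suppose instead that some $h_α=0$. Then $v_l=0$ for $l\neα$. If $h_i,h_j>0$ with $i\ne j$, the second displayed identity and the cyclic identity give $N_{ij}=0$. This contradicts $|N_{ij}|^2=|N_{iα}|^2+h_j^2$. So $h$ has rank one, say $h_1>0$, and then $v=0$ and $N_{ij1}=0$. For distinct $a,b\ge2$ we have $|N_{a1}|^2=h_1^2+|N_{ab}|^2>0$. Hence the $N_{a1}$ span $0\oplus\mathbb C^{n-1}$, so $N_{ab}=0$ and $w=0$. The matrix $(N_{a1b})$ is symmetric by the cyclic identity and is a multiple of a unitary matrix. Takagi's factorization makes it scalar.

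In either case there is a frame in which, for $a,b\ge2$,
$$N_{a1b}=-N_{1ab}=βδ_{ab},\quad β>0,\qquad h=\operatorname{diag}(z,x,\dots,x),$$
and all other components of $N$ vanish. With $B=β^2$,
$$w=|x|^2,\quad |z|^2=B+w,\quad Q=\operatorname{diag}(B,0,\dots,0),\quad v=(β\bar x,0,\dots,0).$$
Such frames can be chosen smoothly, since $N/|N|$ stays in one U(n)-orbit whose stabilizer preserves this form of $h$.

By (3a) we may also arrange $D_ξe_a=0$ and $D_ξe_1=κe_1$. Then $T=\operatorname{diag}(Z,X,\dots,X)$. With a prime for the derivative along $ξ$,
$$β'=0,\qquad x'=-X-κx,\qquad z'=-Z+κz.$$

Put $ψ_a=ω_1^a$. For $a\ne b$, without summation,
$$DN_{a11}=-βψ_a,\qquad DN_{aba}=β\barψ_b,\qquad Dh_{1a}=z\barψ_a-xψ_a.$$
So (3g) gives $βψ_a=-\bar Xθ^a-Z\barθ^a$. Now use (3f) with $(i,j,k,l)=(a,b,a,b)$ and $(a,1,a,1)$, then (3d) for $h_{1a;\bar a}$, and then (4b). They give, in order,
$$Z=-\tfrac12\bar x^2,\quad B_{;1}=βxz,\quad zX=-\bar x(B+\tfrac w2),\quad w_{;1}=β(-\bar X+2κ\bar x-2xz).$$

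If $x\equiv0$, then $ψ=0$, and (3c) gives $c=0$. Also $F_{1\bar a}=0$, so $0=(R_{a\bar1})_{1a}=B-2c^2$. This is a contradiction.

We may therefore assume $ζ=x^2z\ne0$. Differentiating $|z|^2-|x|^2=B$ along $ξ$ gives
$$0=\operatorname{Re}(\bar zZ-\bar xX)=\frac{B\operatorname{Re}ζ}{2|z|^2}.$$
So $ζ$ is imaginary. But then $ζ'=\frac12w(4B+3w)-κζ$ is real, so it vanishes. Hence
$$κ\bar x=-xz\,\frac{4B+3w}{2(B+w)},\qquad \frac{(4B+3w)^2}{B+w}=4c^2.$$
The first relation gives $w_{;1}=-βxz\,(10B+9w)/(2B+2w)$. Differentiating the second along $e_1$ then gives
$$2(4B+5w)(B+w)=(2B+3w)(10B+9w).$$
The right side is strictly larger than the left. This proves the theorem for $n\ge3$.

## 4. Dimension five: identities

From now on $n=2$. A *solution* is any five-dimensional structure satisfying the hypotheses of the theorem. Put $b_k=N_{12k}$, $B=|b|^2$, $\hat b=(\bar b_2,-\bar b_1)^t$, and
$$h=\begin{pmatrix}x&y\\y&z\end{pmatrix},\quad T=\begin{pmatrix}X&Y\\Y&Z\end{pmatrix},\quad (b_{i;k})=\begin{pmatrix}p&q\\r&u\end{pmatrix}.$$
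By (3f), $Δ:=\det h=q-r$. We also encode these tensors as
$$A=\begin{pmatrix}y&-x\\z&-y\end{pmatrix},\quad U=\begin{pmatrix}Y&-X\\Z&-Y\end{pmatrix},\quad K=\begin{pmatrix}q&-p\\u&-r\end{pmatrix},$$
and put $P=[A,A^*]$. Equations (3) give
$$\begin{gathered}v=-A^*b,\qquad 2w=|h|^2-B,\qquad 2Q=P+B,\\ b_{k;\bar1}=T_{2k},\qquad b_{k;\bar2}=-T_{1k},\qquad \bar h_{ij}h_{ij;\bar k}=0.\end{gathered}\tag6$$

Call $J=(c,b,h,T,K)$ the *jet* of the solution at a frame. Polynomials in $J$ may involve complex conjugates. Homotheties rescale $c,b,h$ with weight one and $T,K$ with weight two.

In a frame parallel along $ξ$, equations (3a), (4a) and (5a) form a closed system of ordinary differential equations:
$$\begin{aligned}b'&=-κb,& U'&=A^*(Δ-K)+(b^*Ab)I-A\hat b\hat b^*,\\ A'&=-U-κA,& K'&=-2κK+UA+[A^*,b\hat b^*].\end{aligned}\tag7$$
Here $v_{i;k}$ is computed from (6) and (3d), and a matrix $V$ acts on $b$ as $V+\operatorname{tr}V$. We call (7) *the flow*. With $\langle T,h\rangle=T_{ij}\bar h_{ij}$, it implies
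$$\tfrac12(|h|^2)''=|T|^2+|v|^2+|Δ|^2+c\operatorname{Im}\langle T,h\rangle.\tag8$$

The skew part of (4a), and equations (4b) and (4c), become
$$\operatorname{tr}(A^*K)=3b^*Ab,\tag{I}$$
$$\bar h_{ij}h_{ij;k}=B_{;k}+2w_{;k},\qquad w_{;k}=(U^*b+2κv+2Δ\hat b)_k,\tag{II}$$
$$\bar b_kA_{;k}=\tfrac32[A,U^*]+\tfrac12[U,A^*]-κ(P+2bb^*-B).\tag{III}$$

A frame is *adapted* if $b=(β,0)$ with $β>0$. In adapted frames with $D_ξe_1=0$ and $D_ξe_2=κe_2$, the function $β$ is constant along the flow, which reads
$$\begin{aligned}
x'&=-X-κx,&X'&=-Bx-\bar yp-\bar zq,&p'&=-κp+Yx-Xy+2B\bar y,\\
y'&=-Y,&Y'&=κY-2By+\bar xp+\bar yq,&q'&=Yy-Xz-B\bar x,\\
z'&=-Z+κz,&Z'&=2κZ+\bar xr+\bar yu,&u'&=κu+Zy-Yz.
\end{aligned}\tag9$$
In adapted frames $B_{;1}=β(p+\bar Y)$ and $B_{;2}=β(q-\bar X)$. Substituting (III) into (II) with $k=1$ and conjugating gives
$$g_0:=B(\bar p+3Y+2κy)+3\big[Y(|x|^2-|z|^2)-X(\bar xy+\bar yz)+Z(x\bar y+y\bar z)\big]=0.\tag{10}$$

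In any frame, put $μ=P_{11}=|x|^2-|z|^2$ and $σ=X\bar x-Z\bar z$. Then $μ'=-2\operatorname{Re}σ$.

**Lemma 1.** *The quantities $B_{;2\bar2}$ and $|h_{;2}|^2$ are universal polynomials in $J$. When $h=\operatorname{diag}(s,t)$ with $s,t\ge0$, their values are*
$$\begin{aligned}B_{;2\bar2}={}&|q|^2+|u|^2+|X|^2+|Y|^2-2μ''+2c\operatorname{Im}σ+2c^2μ\\&+(s^2+2c^2-B)B+(s^2-4t^2+2c^2-4B)|b_2|^2,\end{aligned}\tag{11}$$
$$\begin{aligned}|h_{;2}|^2={}&B_{;2\bar2}-2μ''+2|X|^2+2|Y|^2-4st\operatorname{Re}q+2c^2(B-2s^2-2t^2)\\&+(9t^2-3s^2)|b_1|^2+(2s^2+6t^2)|b_2|^2+4t^4-2s^2t^2.\end{aligned}\tag{12}$$

*Proof.* Each step below produces a polynomial in $J$ in any frame. We record the values for diagonal $h$, where
$$R:=R_{2\bar2}=|b_2|^2I+\operatorname{diag}(0,B-μ-2c^2+t^2),$$
$$v=(-tb_2,sb_1),\qquad (h_{11},h_{12},h_{22})_{;\bar2}=(-tb_1,-tb_2,sb_1).$$
Differentiate $B_{;2}=\bar b_kb_{k;2}-b_k\bar T_{1k}$ and use (5c):
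$$B_{;2\bar2}=|q|^2+|u|^2+|X|^2+|Y|^2-2\operatorname{Re}(\bar b_kT_{1k;2})+2c^2B-b^*Rb-B\operatorname{tr}R.$$
By (III) and (3c),
$$G:=\bar b_kh_{1k;2}=-μ'-i\operatorname{Im}σ+κ(B-μ).\tag{13}$$
By (5a), $\bar b_kT_{1k;2}=-G'-κG-t^2|b_1|^2$. Its real part is $μ''-c\operatorname{Im}σ+c^2(B-μ)-t^2|b_1|^2$. This proves (11).

The last identity in (6) gives $\bar h_{ij}h_{ij;\bar22}=-|h_{;\bar2}|^2$. Hence, by (5c),
$$\begin{aligned}\operatorname{Re}(|h|^2)_{;2\bar2}={}&|h_{;2}|^2+2c\operatorname{Im}\langle T,h\rangle\\&+(s^2+3t^2)(2c^2-B-|b_2|^2)+2t^2(s^2-2t^2).\end{aligned}\tag{14}$$
Next differentiate $w_{;2}=-\bar T_{1k}b_k+2κv_2-2Δ\bar b_1$. We have $Δ_{;\bar2}=μb_1$, and (4c) gives $v_{2;\bar2}=-\frac12μ'-tZ-κ(B-μ)$. Thus
$$\operatorname{Re}w_{;2\bar2}=-μ''+c\operatorname{Im}\langle T,h\rangle+c^2(B-μ)+(3t^2-2s^2)|b_1|^2+|X|^2+|Y|^2-2st\operatorname{Re}q.$$
Now (12) follows from $|h|^2=B+2w$. ∎

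The formulas for direction 1 follow by the substitutions
$$s\leftrightarrow t,\quad |b_1|\leftrightarrow|b_2|,\quad X\leftrightarrow Z,\quad (q,u,μ,σ)\to(-r,-p,-μ,-σ).$$
Adding the two versions of (11) gives
$$\square B:=\sum_kB_{;k\bar k}=|K|^2+|T|^2+2B|h|^2-5|v|^2+6B(c^2-B).\tag{15}$$

By Lemma 1, if jets of solutions converge, then the $h_{;k}$ converge along a subsequence. All the identities above pass to the limit.

Suppose such a limit has $b\ne0$ and $h=T=0$. In an adapted frame, (II) gives $p=q=r=0$, and (III) gives $|h_{;1}|^2=2c^2B$. Formula (12) in direction 1 gives $|h_{;1}|^2=6c^2B-5B^2$. So, for limits of jets of solutions,
$$b\ne0,\quad h=T=0\quad\Longrightarrow\quad 5B=4c^2.\tag{16}$$

Let $\mathcal S$ be the set of all jets of solutions, with any $c$, for which $b\ne0$ and $(h,T)\ne0$. We will show that $\mathcal S$ is empty.

## 5. Limits of jets are realized

**Proposition 2.** *The set $\mathcal S$ is invariant under the flow and closed in $\{b\ne0,\ (h,T)\ne0\}$.*

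We use Cartan's existence theorem [5, Appendix] in the following form. Let analytic functions $C^α_{βγ}$ and vector fields $E_α$ be given on a manifold $O$. Suppose the equations
$$dϑ^α=\tfrac12C^α_{βγ}(J)\,ϑ^β∧ϑ^γ,\qquad dJ=E_α(J)\,ϑ^α$$
formally satisfy $d^2=0$. Then they have a local analytic solution, consisting of a coframe $ϑ$ and a map $J$ that takes any prescribed value in $O$.

*Proof.* Adapted frames form a circle bundle with coframe $(θ^k,\barθ^k,η,ω_1^1)$. The other connection forms are determined by
$$Db_2=-βω_2^1,\qquad Db_1=dβ-β(2ω_1^1+ω_2^2).$$
Let $\mathcal R$ be the ring of polynomials in $c,β^{\pm1},x,y,z,X,Y,Z,p,q,u$ and their conjugates. The structure functions of this coframe lie in $\mathcal R$.

Let $\mathcal I\subset\mathcal R$ be the ideal of the adapted jets in $\mathcal S$, and let $\mathcal V$ be its zero set in $\{β>0\}$. The derivation (9) preserves $\mathcal I$. So finitely many generators of $\mathcal I$ satisfy a linear differential system along the flow, and the flow preserves $\mathcal V$. It also preserves $\{h=T=0\}$. It therefore suffices to realize each point of $\mathcal V$ with $(h,T)\ne0$ by a solution.

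Call $J_0\in\mathcal V$ *regular* if there is $δ\in\mathcal R$ with $δ(J_0)\ne0$ and the following property. On every solution, at jets in $\mathcal S$ where $δ\ne0$, all first derivatives of $J$ are given by fixed elements of $\mathcal R[δ^{-1}]$.

*Step 1: every point on the trajectory of a regular point is realized.*

The formulas for the derivatives define analytic vector fields $E_α$ on $\{δ\neq0\}$. They preserve $\mathcal I[δ^{-1}]$, so their flows preserve $\mathcal V$. Their orbit $O\subset\mathcal V$ through $J_0$ is an immersed analytic submanifold by the orbit theorem [15].

The conditions $d^2=0$ and (2) are rational identities valid on $\mathcal S\cap\{δ\ne0\}$, hence on $O$. Cartan's theorem gives a coframe satisfying (1) and (2). By (1), the tensors $g,η,Φ$ descend to the local quotient by the curves $θ=η=0$. This quotient is an analytic solution realizing $J_0$.

Take a small hypersurface transverse to $ξ$. Starting from it, solve (7) together with $\mathcal L_ξ\barθ^i=-γ_i$ and $\mathcal L_ξη=0$. This extends the analytic structure along any compact part of the trajectory of $J_0$. All the identities persist by analyticity.

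*Step 2: a criterion for regularity.*

Call a quantity *known* if it is given by an element of $\mathcal R[δ^{-1}]$ for some $δ$ with $δ(J_0)\ne0$. We claim that $J_0$ is regular if

- (a) $h_{22;2}$ is known, and
- (b) some $g_1\in\mathcal I$ has $∂g_1/∂u\ne0$ at $J_0$.

By (III) and (3), all derivatives of $h$ other than $h_{22;2}$ lie in $\mathcal R$. By (5a), so does $T_{;1}$. Given (a), equations (5a) and (5b) make all derivatives of $T$ known. Then (5c) makes $b_{i;k\bar l}$ known, and (10) makes the derivatives of $p$ known.

The $θ^1∧θ^2$ part of $D^2b=-F\cdot b$ shows that $b_{i;12}-b_{i;21}\in\mathcal R$. Since $q-r=Δ$, the quantities $q_{;1}$ and $q_{;2}-u_{;1}$ are known. Differentiating $g_1=0$ along $e_1$ determines $u_{;1}$, hence $q_{;2}$. Differentiating it along $e_2$ then determines $u_{;2}$. This proves the claim.

If $z\ne0$, then (II) gives (a) and (I) gives (b).

Suppose $z=0$ and $xyq\ne0$. The $(2,1)$ entry of (III) is
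$$\bar b_kh_{22;k}=3(z\bar Y+y\bar X)+Z\bar y+Y\bar x-2κ(z\bar y+y\bar x+b_2\bar b_1).$$
Differentiate it along $\bar e_1$. By (5b), $T_{22;\bar1}\equiv\bar y\,h_{22;2}$ and $T_{12;\bar1}\equiv0$ modulo $\mathcal R$. Hence $(\bar r-\bar y^2)h_{22;2}\in\mathcal R$. The coefficient equals $\bar q$ when $z=0$, which gives (a). For (b), take $g_1=g_0'$, computed by (9). At $z=0$ it has $∂g_1/∂u=3x\bar y^2$.

*Step 3: each trajectory in $\mathcal V$ with $h\not\equiv0$ contains a regular point.*

Otherwise $z\equiv0$ and, by analyticity, one of $y,x,q$ vanishes identically. Also $Z\equiv0$, so $\bar xr+\bar yu=0$.

If $y\equiv0$, then $\bar xq=0$ and $q'=-B\bar x$. So $x\equiv0$ and $h\equiv0$. If $x\equiv0$, then $\bar yp=0$ and $p'=-κp+2B\bar y$. So again $y\equiv0$.

Finally let $q\equiv0$, and work on an interval where $xy\ne0$. Put $λ=y'/y$. From (9),
$$r=y^2,\qquad \bar x=-λy^2/B,\qquad u=λy^4/(B\bar y).$$
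The equation $u'=κu$, and the equation for $Y'$ combined with (I), give
$$λ'=κλ-4λ^2+|λ|^2=κλ-λ^2-B+|y|^2.$$
Thus $3λ^2-|λ|^2=B-|y|^2$. So $λ$ is real or imaginary throughout, and $|λ|^2$ equals $(B-|y|^2)/2$ or $(|y|^2-B)/4$. Since $|λ||y|^3=B|u|$ is constant, $|y|$ is constant. Hence $λ$ is an imaginary constant, $κ=5λ$, and $|y|^2=B-4λ^2$.

Now $X=-3λx$, and the equation for $X'$ gives $p=-(B+6λ^2)λ\bar y/B$. The equation for $p'$ becomes
$$8λ^4+3Bλ^2+B^2=0.$$
This is impossible for real $λ^2$. ∎

## 6. An a priori bound

**Proposition 3.** *There is a constant $C$ such that, on $\mathcal S$,*
$$\|J\|:=|h|+|T|^{1/2}+|K|^{1/2}\le C(|b|+|c|).$$
*In particular, trajectories in $\mathcal S$ are bounded and defined for all time.*

*Proof.* The set $\mathcal C=\overline{\mathcal S}\cap\{b=0,\ c=0\}$ is closed and invariant under the flow, scaling and U(2). By scaling, it suffices to show that it has no nonzero point.

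By flow invariance, each point of $\mathcal C$ is a limit of jets in $\mathcal S$ with $h\ne0$. We may assume that $h_{ij;k}\to H_{ijk}$ along this sequence. The tensor $H$ is symmetric by (3c). By (5a), $h_{;k0}=-T_{;k}+o(1)$. So (II), its $ξ$-derivative, and the $ξ$-derivative of (3c) give
$$\begin{gathered}\operatorname{tr}(A^*A_{;k})=o(1),\qquad \operatorname{tr}(A^*U_{;k})+\operatorname{tr}(U^*A_{;k})=o(1),\\ T_{ij;k}-T_{ik;j}=o(1).\end{gathered}\tag{17}$$
Differentiating (III) along $\bar e_k$ and using (5b) and (5c) gives
$$\tfrac32[A,(U_{;k})^*]=\overline{b_{l;k}}\,A_{;l}-\tfrac12\bar h_{kl}[A_{;l},A^*]-\tfrac12[U,(A_{;k})^*]+o(1).\tag{18}$$
All error terms are polynomials in $J$ and $h_{;k}$ that vanish when $b=c=0$. No bound on $T_{;k}$ is assumed.

On $\mathcal C$, equation (III) and its adjoint give $[U,A^*]=0$. Hence $P'=0$, and $U\in\mathbb CA^*$ whenever $A\ne0$.

*Case 1: a nonzero trajectory in $\mathcal C$ has $Δ\equiv0$.*

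Since $Δ'=\operatorname{tr}(AU)$, we get $U\equiv0$, and then $A^*K=0$. Choose the frame so that
$$h=\operatorname{diag}(0,t),\qquad (b_{i;k})=\operatorname{diag}(p,u),\qquad t\ge0,\quad tu=0.$$
By (17), $tH_{22k}=0$, and the left side of (18) equals $3A(U_{;k})^*+o(1)$. Also by (17), the first column of $(U_{;2})^*$ and the second column of $(U_{;1})^*$ differ by $o(1)$. Comparing these columns in (18) gives
$$\bar pH_{11k}+\bar uH_{22k}=0\qquad(k=1,2).\tag{19}$$

If $t>0$, then (12) gives $|H_{112}|^2=4t^4$ and $|p|^2\ge2|H_{112}|^2$. This contradicts (19).

So $t=0$. We may take $p,u\ge0$, not both zero. Formula (12) now holds in every frame. It says that the matrices $H_k=(H_{ijk})_{ij}$ have Gram matrix $\operatorname{diag}(p^2,u^2)$. In particular,
$$p^2-u^2=\sum_k(|H_{11k}|^2-|H_{22k}|^2).$$
Together with (19), this forces $p=u>0$. So $H_1,H_2$ form a basis of the traceless symmetric matrices.

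Pass to a subsequence with $h/|h|\to h^0$. Multiply (18) by $A/|h|$ and take the trace. The left side vanishes identically, so in the limit
$$h^0_{11}H_{22k}-2h^0_{12}H_{12k}+h^0_{22}H_{11k}=0.$$
Thus $h^0$ is scalar. Dividing (I) by $|h|$ gives $\operatorname{tr}h^0=0$. This contradicts $|h^0|=1$.

*Case 2: a trajectory in $\mathcal C$ has $Δ\not\equiv0$.*

Then $|h|$ is unbounded on its maximal interval. Otherwise the equations for $U,K$ would be linear with bounded coefficients, so the trajectory would be complete. By (8), $|h|^2$ would then be a bounded nonconstant convex function on $\mathbb R$.

Rescale to $\|J\|=1$ along times where $|h|\to\infty$. Since $P$ is constant, we obtain a nonzero point of $\mathcal C$ with $P=0$. By Case 1 we may move along its trajectory until $Δ\ne0$.

Here $A$ is normal, so in a suitable frame $A=a\operatorname{diag}(1,-1)$ and $U$ is diagonal. Differentiating $[U,A^*]=0$ shows that $K$ is diagonal, and (I) gives $K=\frac12ΔI$. The flow reduces to $a''=\frac12|a|^2a$. Its first integrals are $|a'|^2-\frac14|a|^4$ and $\operatorname{Im}(\bar aa')$. Rescaling once more as $|a|\to\infty$ gives a point of $\mathcal C$ with $a=1$ and $a'=\pm\frac12$.

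Along the trajectory of that point, the polynomial $Π=\sum_k|h_{;k}|^2$ equals $|K|^2+3|T|^2=2a^4$, by (12). At the point itself, therefore, $Π=|H|^2=2$ and $|Π'|=4$.

On the other hand, (17) and (18) now bound $U_{;k}$ along the approximating sequence. Let $W_k$ be a limit. By (17), $W_k$ and the limit of $A_{;k}$ are off-diagonal. Taking norms in (18) gives
$$3|W|\le(\tfrac12+1+\tfrac12)|H|.$$
Hence $|Π'|\le2|W||H|\le\frac83$, a contradiction. ∎

## 7. The maximum principle

**Lemma 4.** *No trajectory in $\mathcal S$ has $B\ge c^2$ and $v\equiv0$.*

*Proof.* Scale so that $B=1$, hence $c^2\le1$, and use adapted frames. Then $x=y=X=Y=0$ and $z\not\equiv0$. Equations (9), (I) and (10) give $K=0$. In terms of the time $τ$,
$$z=z_1e^{κτ}+z_2e^{2κτ},\qquad Z=-κz_2e^{2κτ}.$$
If $c=0$, boundedness makes $z$ constant, and we take $z_2=0$.

Put $m=|z|^2$, $m_1=|z_1|^2$ and $χ=\bar z_1z_2e^{κτ}$. By (13),
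$$G=κ(\tfrac32χ-\tfrac12\barχ+m_1+1).$$
By (II), (III) and (3c), the only possibly nonzero components of $h_{;k}$ are $h_{11;2}=G$ and $h_{12;1}=G-2κ$. The two versions of (12) read
$$\begin{aligned}|G|^2&=4m''+2c\operatorname{Im}σ-6c^2m+4c^2-1+9m+4m^2,\\
2|G-2κ|^2&=3|Z|^2-4m''-2c\operatorname{Im}σ-2c^2m+6c^2-5+4m.\end{aligned}$$
For $c\neq0$, the only term of frequency $e^{2κτ}$ in the first equation is $-\frac34c^2χ^2$. So $χ=0$ in all cases.

Thus $m$ is constant, $m_1\in\{0,m\}$, and $|Z|^2=c\operatorname{Im}σ=c^2(m-m_1)$. The equations become
$$c^2(m_1^2+4m_1+4m-3)=4m^2+9m-1,$$
$$c^2(4+3m_1-m-2m_1^2)=5-4m.$$
The second gives $5-4m\le4+2m$, so $m\ge\frac16$. Then $4m^2+9m-1>\max(0,\,m^2+8m-3)$, which contradicts the first. ∎

**Proposition 5.** *The set $\mathcal S$ is empty.*

*Proof.* If $c=0$, then Proposition 3 and (8) make $|h|^2$ bounded and convex along the flow. So $v\equiv0$, contradicting Lemma 4.

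By scaling, and reversing $ξ$ if necessary, it remains to treat $\mathcal S_1=\mathcal S\cap\{c=1\}$. Suppose it is nonempty.

If $B$ were unbounded on $\mathcal S_1$, rescaling and Proposition 3 would give a limit with $B=1$ and $c=0$. By (16) and Proposition 2, this limit would lie in $\mathcal S$, which we have just excluded. Hence $B_0=\sup_{\mathcal S_1}B$ is finite, and $\overline{\mathcal S_1}$ is compact.

*Step 1: the supremum is attained in $\mathcal S_1$.*

Let $J_ε$ maximize $B+ε\log|h|^2$ on $\overline{\mathcal S_1}$. Then $B(J_ε)\to B_0$ as $ε\downarrow0$. For small $ε$, Proposition 2 gives $J_ε\in\mathcal S_1$. So this function has a local maximum on a solution realizing $J_ε$.

Since $B'=0$, we have $(|h|^2)''\le0$ there, and (8) gives $|T|\le|h|$. By (6), $|(|h|^2)_{;k}|\le|h||h_{;k}|$. So (14) bounds $\operatorname{Re}\square\log|h|^2$ from below, uniformly in $ε$. Hence $\square B(J_ε)\le Cε$.

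Regard $\square B$ as the polynomial (15). The set
$$\mathcal K=\{J\in\overline{\mathcal S_1}:\ B=B_0,\ \square B\le0\}$$
is then compact and nonempty. A point of $\mathcal K$ with $h=T=0$ would have $B=\frac45$ by (16), and so $\square B>0$. Thus $\mathcal K\subset\mathcal S_1$ by Proposition 2.

At any jet of $\mathcal S_1$ with $B=B_0$, the function $B$ has a local maximum on a realizing solution. So $\mathcal K=\mathcal S_1\cap\{B=B_0\}$. This set is flow invariant, and on it $B_{;k}=0$ and $B_{;2\bar2}\le0$ in every frame.

*Step 2: $B_0\le\frac23$ is impossible.*

Choose a point of $\mathcal K$ maximizing the top eigenvalue of $P$. Take a frame with $h=\operatorname{diag}(s,t)$ and $s\ge t\ge0$. That eigenvalue is $μ=s^2-t^2$, so $μ''\le0$.

Put $a=|b_2|^2$. Since $|K|^2\ge\frac12|Δ|^2=\frac12(μt^2+t^4)$, formulas (15) and (11) give
$$0\ge|X|^2+|Z|^2+\tfrac12t^4-Bt^2+6B(1-B)-μ(3B-5a-\tfrac12t^2),\tag{20}$$
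$$0\ge|X|^2-2s|X|-2t|Z|+2μ+(s^2+2-B)B+(s^2-4t^2+2-4B)a.\tag{21}$$
As $\frac12t^4-Bt^2\ge-\frac12B^2$, inequality (20) gives
$$μ(3B-5a-\tfrac12t^2)\ge B(6-\tfrac{13}2B)>0.$$
Therefore
$$μ\ge2-\tfrac{13}6B,\qquad t^2<6B-10a.\tag{22}$$
Add (20) and (21). Use $2|X|^2-2s|X|\ge-\frac12s^2$ and $|Z|^2-2t|Z|\ge-t^2$, and drop the term $\frac12μt^2$. This gives
$$0\ge\Big[μ(\tfrac32-2B)+\tfrac12(t^4-3t^2)+8B-7B^2\Big]+a(6μ-3t^2+2-4B).$$
Let $0<B\le\frac23$. By (22) and $\frac12(t^4-3t^2)\ge-\frac98$, the bracket is at least
$$\tfrac{15}8+\tfrac34B-\tfrac83B^2>1.$$
By (22) again, the last term is at least
$$a(14-35B+30a)\ge a(30a-\tfrac{28}3)>-1.$$
The sum is positive, a contradiction.

*Step 3: $B_0>\frac23$ is impossible.*

Use adapted frames, and choose a point of $\mathcal K$ maximizing $f=|v|^2/B=|x|^2+|y|^2$. Suppose $f>0$ there, and put $ρ=(|X|^2+|Y|^2)^{1/2}$. Since $B_{;2}=0$, we have $q=\bar X$. Then (9) gives
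$$0\ge\tfrac12f''=ρ^2+\operatorname{Im}(\bar xX+\bar yY)+B|x|^2+2B|y|^2+\operatorname{Re}(ΔX).\tag{23}$$
Hence
$$|r|^2=|\bar X-Δ|^2\ge-4\operatorname{Re}(ΔX)\ge4(ρ^2-ρ\sqrt f+Bf).$$
Since also $p=-\bar Y$, we have $|K|^2+|T|^2\ge2ρ^2+|r|^2$. So (15) yields
$$0\ge(6ρ^2-4ρ\sqrt f+Bf)+2B|z|^2+6B(1-B).$$
For $B>\frac23$, the expression in parentheses is positive and at least $(6-4/B)ρ^2$. It follows that
$$|z|^2+3<3B,\qquad B>1,\qquad ρ<B.$$
In particular $(1+|z|)^2\le\frac43(3+|z|^2)<4B$. Using $Δ=xz-y^2$ in (23), we get
$$0\ge\big[|X|^2-(1+|z|)|x||X|+B|x|^2\big]+\big[|Y|^2-|y||Y|+B|y|^2\big].$$
Both quadratic forms are positive definite. This contradicts $f>0$.

Hence $v=0$ on $\mathcal K$. Now (15) gives $B_0\ge1$, contradicting Lemma 4. ∎

**End of the proof of the theorem.** On the open set where $b\ne0$, Proposition 5 gives $h=T=0$. There (3c) forces $c=0$, which contradicts (16). So $b\equiv0$, and hence $T=K=0$ and $Δ=0$.

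Suppose $h=\operatorname{diag}(0,t)$ with $t>0$ at some point. Then (III) gives $c=0$. Formula (12) gives $h_{;1}=0$ and $|h_{;2}|^2=4t^4$. But $h_{;1}=0$, (3c) and (II) imply $h_{;2}=0$, a contradiction. Thus $h=N=0$. ∎
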